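\documentclass[12pt, a4paper, abstracton]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all, cmtip]{xy}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Larger exponents in the Banach strong Novikov conjecture}
\author{Claude}
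\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a polynomially contractible group whose homology ends in degree $d$, we show that the assembly map into the $K$-theory of the reduced $\ell^p$ group algebra is rationally injective for $p \le 1+1/\lfloor d/2\rfloor$. The previous bound was $1+1/(d+1)$. Cup factors of degree at most two do not count towards $d$, and a finite classifying space allows still larger exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a finitely generated group, $p\in[1,\infty]$ has dual exponent $p'$, and
\[p_\ast := \min\{p,p'\} \in [1,2].\]
We write $B^p_rG$ for the norm closure of $\IC G$ acting on $\ell^pG$ by left convolution. The Banach strong Novikov conjecture with exponent $p$ says that the assembly map
\[\mu_p\colon RK_\ast(BG)\to K_\ast(B^p_rG)\]
is rationally injective. Suppose that $d:=\sup\{n\colon H_n(G;\IC)\neq 0\}$ is finite. Engel \cite{engel} proved the conjecture for $p\le 1+1/(d+1)$ under the hypotheses of the first part of our first theorem.

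\paragraph{Main Theorem I (finite-dimensional case)}
\emph{Put $k=\lfloor d/2\rfloor$.}
\begin{enumerate}
\item \emph{If $G$ is of type $F_{d+1}$ and polynomially contractible up to order $d$, then $\mu_p$ is rationally injective whenever}
\[p_\ast\le 1+\frac1k \qquad (\text{no condition if } k=0).\]
\item \emph{If $G$ is polynomially contractible and has a finite classifying space of dimension $D$, and if $k\ge1$, then $\mu_p$ is rationally injective whenever}
\begin{equation}\label{eq:finite}
p_\ast\le \frac{2D(k+1)}{2Dk-k+1}.
\end{equation}
\end{enumerate}

The second theorem concerns one cohomology class at a time and needs neither $d<\infty$ nor any finiteness property beyond finite generation. Its condition on $p$ does not depend on $r$.

\paragraph{Main Theorem II}
\emph{Let $\alpha_1,\ldots,\alpha_r,\gamma\in H^\ast(G;\IC)$ be homogeneous classes of subexponential growth with $\deg\alpha_i\le2$ and $\deg\gamma\le 2k+1$. Assume that $p_\ast\le1+1/k$, or more generally that $p$ is $k$-admissible for $G$.}

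\emph{Then there is a homomorphism $\Phi\colon K_\ast(B^p_rG)\to\IC$ with}
\[\Phi(\mu_p(z))=\langle\alpha_1\cup\cdots\cup\alpha_r\cup\gamma,\ \ch(z)\rangle\qquad\text{for all }z\in RK_\ast(BG).\]

\paragraph{Corollary}
\begin{enumerate}
\item \emph{Let $n\ge2$, and let $G$ be of type $F_{n+1}$ and polynomially contractible up to order $n$. Suppose that $H^\ast(G;\IC)$ is generated in degrees $\le n$ as a module over the subring generated by $H^{\le2}(G;\IC)$. Then $\mu_p$ is rationally injective for $p_\ast\le1+1/\lfloor n/2\rfloor$.}
\item \emph{A polynomially contractible group of type $F_\infty$ with Property (RD) satisfies the Banach strong Novikov conjecture for every $p\in[1,\infty]$.}
\end{enumerate}

\paragraph{Definitions}
We fix a word metric on $G$ and denote the neutral element by $e$.
\begin{itemize}
\item Type $F_n$ means that $BG$ has a model with finite $n$-skeleton. As in \cite{engel}, a group of type $F_{n+1}$ is \emph{polynomially contractible up to order $n$} if its filling functions of order at most $n$ have polynomial upper bounds. One may use either the Dehn functions of Ji--Ramsey \cite{ji_ramsey} or the isoperimetric and isodiametric functions of Riley \cite{riley}. Without a stated order we mean all orders. Automatic groups are examples \cite[Section~3]{engel}.

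\item We compute $H^n(G;\IC)$ from $G$-invariant functions $c$ on $G^{n+1}$. Such a function has \emph{subexponential growth} if for each $\varepsilon>0$ there is a $C$ with $|c(\bar g)|\le C\exp(\varepsilon\diam\bar g)$ for all tuples $\bar g$. A class has subexponential growth if one of its representatives has. This condition is preserved by sums, cup products and antisymmetrization.

\item We call $p$ \emph{$k$-admissible} for $G$ if for each $\varepsilon>0$ there is a $C$ such that
\begin{equation}\label{eq:adm}
(f_0\ast\cdots\ast f_t)(e)\le C\exp(\varepsilon R)\,\|f_0\|_{p_\ast}\cdots\|f_t\|_{p_\ast}
\end{equation}
for all $0\le t\le k$, all $R\ge1$ and all functions $f_\nu\ge0$ supported in the ball of radius $R$ about $e$. By Lemma~\ref{lem:young} this holds in every group if $p_\ast\le1+1/k$.

\item For a unital Banach algebra $A$ and a finite complex $M$, let $K^0(M;A)$ be the Grothendieck group of bundles of finitely generated projective $A$-modules over $M$. There is a Kronecker pairing $K_\ast(M)\otimes K^0(M;A)\to K_\ast(A)$, natural in $A$. A map $f\colon M\to BG$ determines the Mishchenko bundle $\cL_p=\widetilde M\times_GB^p_rG$, and the assembly map is given by $\mu_p(f_\ast z)=\langle z,[\cL_p]\rangle$.
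\end{itemize}

\paragraph{The range of exponents}
The table lists the largest exponent $p\le2$ covered by each result. Our theorems also cover the dual exponents.
\[\begin{array}{l|cccccc}
d&2&3&4&5&6&7\\\hline
\text{Engel's theorem}&4/3&5/4&6/5&7/6&8/7&9/8\\
\text{Main Theorem I.1}&2&2&3/2&3/2&4/3&4/3\\
\text{Main Theorem I.2 with }D=d&2&2&8/5&30/19&24/17&7/5
\end{array}\]
The Corollary can give much more. It allows $d=\infty$, and for $n\le3$ it covers all exponents, whatever $d$ is. For a polynomially contractible fundamental group of a closed aspherical K\"ahler manifold of real dimension $d\ge4$, the hard Lefschetz theorem allows $n=d/2$.

\subsection{Related work}

\paragraph{Relation to the results of Engel and of Connes--Moscovici}
Connes--Moscovici \cite{connes_moscovici} extend the cyclic cocycle of a polynomially bounded group cocycle to a smooth subalgebra of $C^\ast_rG$, using Property (RD). Engel \cite{engel} replaces Property (RD) by Young's inequality, applied to $d+2$ factors. This is the closest earlier work, and we take from it both the use of Young's inequality and the filling argument of Lemma~\ref{lem:fill}. Our gain comes from needing only $\lfloor d/2\rfloor+1$ factors. The second part of the Corollary extends \cite[Main Theorem~II.2]{engel} from $p=2$ to all $p$.

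The dependence on $p$ was studied on the homological side by Engel--L\"oh \cite{engel_loeh} and on the $K$-theoretic side by Liao--Yu \cite{liao_yu}. Ma--Tiwari--Yu \cite{mty} recently compared $C^\ast_rG$ with an unconditional completion under a subexponential form of Property (RD). As they do, we work with finitely supported matrices and need no smooth subalgebra.

\paragraph{Relation to low degree cohomology}
Products of classes of degree at most two were treated by Connes--Gromov--Moscovici \cite{cgm} and Mathai \cite{mathai} for higher signatures, by Hanke--Schick \cite{hanke_schick} for the maximal group $C^\ast$-algebra, and by Antonini--Buss--Engel--Siebenand \cite{abes} for certain exotic completions. Our handling of the classes $\alpha_i$ is an infinitesimal version of Mathai's twisting by a multiplier.

Those results need no growth condition, but for reduced algebras some hypothesis is necessary. A preprint of OpenAI \cite{openai} constructs a finitely generated group and an element of $\ker\mu_2$ which is detected by a class of degree two. By Main Theorem II that class cannot have subexponential growth. See also Remark~\ref{rem:open}.

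\paragraph{Relation to cyclic theory}
Describing even cyclic cocycles as traces on nilpotent extensions goes back to Connes and Quillen; we use it, together with the series for lifting idempotents, in the form given by Cuntz--Quillen \cite{cuntz_quillen}. Estimating such a trace on one finite-dimensional family at a time is in the spirit of analytic and local cyclic cohomology \cite{meyer,puschnigg}. The group $\cG$ of Section~\ref{sec:ext} is a variant of the Magnus embedding of a free abelianized extension, whose connection with the even homology of $G$ was studied by Kuz'min \cite{kuzmin}.

\subsection{Related open questions and problems}

We do not reach the statement one would most like to have, which is the first item below.
\begin{enumerate}
\item Is $\mu_p$ rationally injective for every polynomially contractible group and every $p$, in particular for $p=2$?
\item Is there at least one exponent $1<p<\infty$ which works for all such groups, independently of $d$?
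\item Does a polynomially contractible group with a finite classifying space have Property (RD)? By the Corollary this would answer the first question for these groups.
\end{enumerate}

\subsection{Idea of the proof of the main theorems}

From a cohomology class we build a Banach algebra $\cR$, a homomorphism $\pi\colon\cR\to B^p_rG$ and a continuous trace $T$ on $\cR$. The Mishchenko bundle lifts to a bundle $\widehat\cL$ of $\cR$-modules, and the Chern character of $\widehat\cL$ with respect to $T$ is a non-zero multiple of the given class. This gives the left square of
\begin{equation}\label{eq:main}
\xymatrix{
K_0(M)\ar[rr]^{\langle-,[\widehat\cL]\rangle}\ar[d]_{\ch}&&K_0(\cR)\ar[r]^-{\pi_\ast}\ar[d]^{T_\ast}&K_0(B^p_rG)\ar@{-->}[d]^{\Phi_T}\\
H_{\mathrm{ev}}(M;\IC)\ar[rr]^-{\langle\ch_T\widehat\cL,-\rangle}&&\IC\ar@{=}[r]&\IC}
\end{equation}
To obtain the dashed arrow we show that, for finitely supported $Y$, the numbers $T(Y^m)$ grow no faster than $\|\pi(Y)\|^m$, up to a subexponential factor.

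Now $T(Y^m)$ is a sum over closed paths in $G$ with $m$ steps of bounded length. A cocycle of degree $2k+1$ has $2k+2$ arguments, but in our formula these come in $k+1$ pairs, each pair attached to a single step. These steps cut the path into at most $k+1$ arcs. Summing over each arc separately gives a function whose $\ell^{p_\ast}$-norm is controlled by the operator norm of $\pi(Y)$. Only after this do we take absolute values and apply \eqref{eq:adm}. A cocycle of degree two contributes a sum of terms along the path, which can be estimated inside the arcs and causes no further cuts.

\section{Nilpotent extensions of group rings}\label{sec:ext}

Let $\Lambda^\bullet$ be the exterior algebra of the complex vector space with basis $G$, on which $G$ acts by left translation. Let $\partial$ be the odd derivation with $\partial g=1$ for $g\in G$. Thus $\partial(g\wedge h)=h-g$. An alternating $n$-cocycle of $G$ is the same as an invariant functional on $\Lambda^{n+1}$ vanishing on $\partial\Lambda^{n+2}$. It vanishes on every $\omega$ with $\partial\omega=0$, since then $\omega=\partial(e\wedge\omega)$.

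For this section and Section~\ref{sec:chern} we fix integers $r,k\ge0$, a homomorphism $\theta\colon G\to\IC$, and alternating cocycles $\alpha$ and $c$ of subexponential growth, of degrees $2$ and $2k+1$.

Define a linear map $\Theta\colon\Lambda^2\to\Lambda^2$ by $\Theta(g\wedge h)=(\theta(g)+\theta(h))\,g\wedge h$. For $\beta\in\Lambda^2$ put
\[a(\beta)=\alpha(e\wedge\beta),\qquad q(\beta)=c(\Theta\beta\wedge\beta^{\wedge k}),\qquad Q(\beta)=a(\beta)^rq(\beta).\]
Then $Q$ is a homogeneous polynomial of degree $j:=r+k+1$. We also consider the group
\[\cG=\{(\beta,g)\in\Lambda^2\times G\colon\partial\beta=g-e\},\qquad(\beta,g)(\beta',g')=(\beta+g\beta',gg').\]
The projection $\pi\colon\cG\to G$ is onto, since $(e\wedge g,g)\in\cG$. Its kernel is $\mathcal Z:=\Lambda^2\cap\ker\partial$. For $\sigma=(\beta,g)$ we write $a(\sigma):=a(\beta)$.

\begin{lem}\label{lem:inv}
The restrictions of $a$ and $q$ to $\mathcal Z$ are $G$-invariant. For $\sigma,\sigma'\in\cG$ with images $g,g'\in G$ we have
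\begin{equation}\label{eq:area}
a(\sigma\sigma')=a(\sigma)+a(\sigma')+\alpha(e,g,gg').
\end{equation}
\end{lem}

\begin{proof}
If $\partial\beta'=g'-e$, then
\[\partial(e\wedge g\wedge g\beta')=g\wedge g\beta'-e\wedge g\beta'+e\wedge g\wedge gg'.\]
Applying $\alpha$ gives $a(g\beta')=a(\beta')+\alpha(e,g,gg')$. This proves \eqref{eq:area} and, for $g'=e$, the invariance of $a$. Next,
\begin{equation}\label{eq:theta}
\Theta(g\beta)=g\Theta\beta+2\theta(g)\,g\beta,
\end{equation}
so $q(g\beta)=q(\beta)+2\theta(g)c(\beta^{\wedge(k+1)})$. For $\beta\in\mathcal Z$ the last term vanishes, because $\partial(\beta^{\wedge(k+1)})=0$.
\end{proof}

\begin{defn}
Let $\sS$ be the symmetric algebra of the vector space $\Lambda^2$, divided by the terms of degree greater than $j$. Its product is written without the wedge sign. The map $(\beta,g)\mapsto\exp(\beta)g$ is a homomorphism from $\cG$ to the units of the algebraic crossed product $\sS\rtimes G$. We denote the image of $\sigma\in\cG$ again by $\sigma$, and the linear span of these elements by $\cR_0$. The augmentation of $\sS$ gives a surjective homomorphism $\pi\colon\cR_0\to\IC G$.

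Let $L\colon\sS\to\IC$ be the linear functional which vanishes in degrees less than $j$ and sends $\beta_1\cdots\beta_j$ to the coefficient of $t_1\cdots t_j$ in $Q(\sum t_i\beta_i)$. Thus $L(\exp\beta)=Q(\beta)$. For $s\in\sS$ we set $T(sg)=L(s)$ if $g=e$, and $T(sg)=0$ otherwise.
\qed
\end{defn}

The functional $T$ is a trace on $\cR_0$. Indeed, for $\sigma=(\beta,g)$ and $\sigma'=(\beta',g^{-1})$ we have
\[T(\sigma\sigma')=Q(\beta+g\beta')=Q(g^{-1}(\beta+g\beta'))=T(\sigma'\sigma)\]
by Lemma~\ref{lem:inv}, and for all other pairs both sides are zero. We extend $T$ to matrices by summing over the diagonal.

\subsection{Kernel estimates}

We give $\Mat_N(B^p_rG)$ the operator norm of $\ell^p(G\times\{1,\ldots,N\})$. Fix $N$, a finite set $\Sigma\subset\cG$ and numbers $K>0$ and $0<\varrho\le1$. We call an expression
\[X=\sum_{\sigma\in\Sigma}X_\sigma\,\sigma\in\Mat_N(\cR_0),\qquad X_\sigma\in\Mat_N(\IC),\]
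\emph{bounded} if $\|X_\sigma\|\le K$ for all $\sigma$, and \emph{small} if in addition $\|\pi(X)\|\le\varrho$.

Let $m\ge1$ be a parameter. We write $u\preceq v$ if for every $\varepsilon>0$ we have $u\le C\exp(\varepsilon m)v$, where $C$ depends only on $\varepsilon$ and the fixed data. In particular, polynomials in $m$ are $\preceq1$, and so are the absolute values of $\alpha$ and $c$ on tuples of diameter $O(m)$.

\begin{lem}\label{lem:arc}
Let $0\le n\le m$ and let $X_1,\ldots,X_n$ be bounded, all but at most two of them being small. For $0\le s\le r$ and $h\in G$ put
\[W(h)=\sum_{\substack{\sigma_1,\ldots,\sigma_n\in\Sigma\\\pi(\sigma_1\cdots\sigma_n)=h}}a(\sigma_1\cdots\sigma_n)^s\,X_{1,\sigma_1}\cdots X_{n,\sigma_n}.\]
Then the function $h\mapsto\|W(h)\|$ has $\ell^{p_\ast}$-norm $\preceq\varrho^n$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Write $g_i=\pi(\sigma_i)$ and $y_i=g_{i+1}\cdots g_n$. By \eqref{eq:area},
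\begin{equation}\label{eq:sum}
a(\sigma_1\cdots\sigma_n)=\sum_{i=1}^n\big(a(\sigma_i)+\alpha(e,g_i,g_iy_i)\big).
\end{equation}
Let $R$ bound the word lengths of the elements of $\pi(\Sigma)$. For $\sigma\in\Sigma$ with image $g$, let $V_\sigma$ be multiplication on $\ell^pG$ by the function
\[y\mapsto a(\sigma)+\alpha(e,g,gy),\]
cut off outside the ball of radius $mR$. Then $\|V_\sigma\|\preceq1$. With $\lambda$ the left regular representation, put
\[A_i^{(t)}=\sum_{\sigma\in\Sigma}X_{i,\sigma}\otimes\lambda(\pi(\sigma))V_\sigma^t\qquad(0\le t\le r),\]
where $V_\sigma^0$ is the identity. All these operators have norm $\preceq1$, and $A_i^{(0)}$ is the operator $\pi(X_i)$. By \eqref{eq:sum} and the multinomial theorem, for $v\in\IC^N$ we have
\[\sum_{h\in G}W(h)v\otimes\delta_h=\sum_{t_1+\cdots+t_n=s}\frac{s!}{t_1!\cdots t_n!}\,A_1^{(t_1)}\cdots A_n^{(t_n)}(v\otimes\delta_e).\]
The cut-off has no effect here, since all $y_i$ lie in the ball of radius $mR$. The multinomial coefficients add up to $n^s$. In each product all but at most $r+2$ factors have norm at most $\varrho$. Hence the $\ell^p$-norm of $W$ is $\preceq\varrho^n$.

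For the $\ell^{p'}$-norm we use the mirror image of this argument. The pairing $(\xi,\eta)\mapsto(\xi\ast\eta)(e)$ shows that right multiplication by $\pi(X_i)$ on row vectors in $\ell^{p'}(G)^N$ has norm $\|\pi(X_i)\|$. In place of \eqref{eq:sum} we use
\[a(\sigma_1\cdots\sigma_n)=\sum_{i=1}^n\big(a(\sigma_i)+\alpha(e,x_i,x_ig_i)\big),\qquad x_i=g_1\cdots g_{i-1}.\]
So we multiply by $x\mapsto a(\sigma)+\alpha(e,x,xg)$ before translating on the right by $g$, and we apply the factors in the order $1,\ldots,n$. The estimate is the same.
\end{proof}

\begin{prop}\label{prop:key}
Let $p$ be $k$-admissible. If $Y$ is small and $Z$ is bounded, then
\[|T(Y^mZ)|\preceq\varrho^m.\]
\end{prop}

\begin{proof}
Put $X_0=\cdots=X_{m-1}=Y$ and $X_m=Z$. For a word with letters $\sigma_i=(\beta_i,g_i)\in\Sigma$, $0\le i\le m$, write $x_i=g_0\cdots g_{i-1}$ and $\beta=\sum_ix_i\beta_i$. Call the word closed if $g_0\cdots g_m=e$. Then
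\begin{equation}\label{eq:loops}
T(Y^mZ)=\sum_{\text{closed words}}\tr(X_{0,\sigma_0}\cdots X_{m,\sigma_m})\,a(\beta)^rq(\beta).
\end{equation}

\emph{Marking letters.} We expand $q(\beta)$ multilinearly, using \eqref{eq:theta} and $\theta(x_i)=\sum_{l<i}\theta(g_l)$:
\begin{align*}
q(\beta)={}&\sum_{i_0,\ldots,i_k}c(x_{i_0}\Theta\beta_{i_0}\wedge x_{i_1}\beta_{i_1}\wedge\cdots\wedge x_{i_k}\beta_{i_k})\\
&+\sum_{i_0,\ldots,i_k}\ \sum_{l<i_0}2\theta(g_l)\,c(x_{i_0}\beta_{i_0}\wedge x_{i_1}\beta_{i_1}\wedge\cdots\wedge x_{i_k}\beta_{i_k}).
\end{align*}
There are at most $(m+1)^{k+2}$ terms, so it suffices to estimate the contribution of one of them to \eqref{eq:loops}. A factor $2\theta(g_l)$ can be absorbed into the coefficients of $X_l$. After enlarging $K$, all $X_i$ are then bounded and at most two are not small. We call the positions $i_0,\ldots,i_k$ marked. We may also fix the letters at these positions, at the cost of a factor at most $|\Sigma|^{k+1}$.

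\emph{Cutting into arcs.} Rotate the word, together with the $X_i$, so that it starts at a marked position. Since the word is closed, this multiplies all $x_i$ on the left by one group element. It therefore changes neither the value of $c$ nor, by Lemma~\ref{lem:inv}, the value $a(\beta)$. The matrix trace is unchanged as well. The word now reads
\[\tau_0w_0\tau_1w_1\cdots\tau_tw_t\qquad(0\le t\le k).\]
Here the $\tau_\nu$ are the fixed letters, and the $w_\nu$ run through the words of fixed lengths $n_\nu\ge0$ with $\sum n_\nu=m-t$. Put $h_\nu=\pi(w_\nu)$ and $\bar h=(h_0,\ldots,h_t)$. The word is closed if and only if
\begin{equation}\label{eq:closed}
\pi(\tau_0)h_0\cdots\pi(\tau_t)h_t=e.
\end{equation}
The elements $x_i$ at the marked positions depend only on $\bar h$. So the value of $c$ is a function $\varphi(\bar h)$, and $|\varphi|\preceq1$. Applying \eqref{eq:area} $2t+1$ times gives
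\[a(\beta)=\psi(\bar h)+a(w_0)+\cdots+a(w_t)\]
for a function $\psi$ with $|\psi|\preceq1$.

\emph{Summing over the arcs.} Expand the $r$-th power of the last expression and sum over all $w_\nu$ with given images $h_\nu$. We obtain a bounded number of sums of the form
\[\sum_{\bar h\text{ with }\eqref{eq:closed}}\varphi(\bar h)\psi(\bar h)^s\,\tr\big(E_0W_0(h_0)\cdots E_tW_t(h_t)\big).\]
Here $s\le r$, the matrix $E_\nu$ is the coefficient of $\tau_\nu$, and $W_\nu$ is a function as in Lemma~\ref{lem:arc} with $n=n_\nu$. Define $f_\nu\ge0$ by $f_\nu(\pi(\tau_\nu)h)=\|W_\nu(h)\|$. It is supported in a ball of radius $O(m)$. By \eqref{eq:adm} and Lemma~\ref{lem:arc}, the absolute value of the last sum is
\[\preceq(f_0\ast\cdots\ast f_t)(e)\preceq\prod_{\nu=0}^t\|f_\nu\|_{p_\ast}\preceq\varrho^{m-t}\preceq\varrho^m.\qedhere\]
\end{proof}

\subsection{Banach algebra completions}

Choose a basis of $\Lambda^2$ consisting of one edge $x\wedge y$ for each two-element subset $\{x,y\}\subset G$. Then $\sS\rtimes G$ has a basis of monomials $\epsilon_1\cdots\epsilon_ig$ with edges $\epsilon_\nu$ and $i\le j$. We give such a monomial the weight $\exp(\delta)$, where $\delta$ is the diameter of the set formed by $e$, $g$ and the endpoints of the $\epsilon_\nu$.

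A product of two monomials is zero or, up to sign, a monomial. Its set is contained in the union of the first set and the $g$-translate of the second, and these share the point $g$. Hence the weighted $\ell^1$-norm is submultiplicative. Let $\cR$ be the completion of $\cR_0$ in this norm.

The map $\pi$ extends to a contractive homomorphism $\cR\to B^p_rG$. The number $L(\epsilon_1\cdots\epsilon_j)$ is a sum of boundedly many products of values of $\alpha$, $\theta$ and $c$ on the set just described. So it is bounded by a constant times the weight, and $T$ extends to a continuous trace on $\cR$.

\begin{prop}\label{prop:phi}
If $p$ is $k$-admissible, there is a homomorphism $\Phi_T\colon K_0(B^p_rG)\to\IC$ with $\Phi_T\circ\pi_\ast=T_\ast$ on $K_0(\cR)$.
\end{prop}

\begin{proof}
Consider the polynomials
\[P_m(x)=b_m\int_0^x(s-s^2)^m\,ds,\qquad b_m=(2m+1)\binom{2m}{m}\le(2m+1)4^m.\]
Differentiating both sides shows that
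\begin{equation}\label{eq:diff}
P_m(x)-P_{m-1}(x)=\binom{2m}{m}(x-x^2)^m\big(x-\tfrac12\big).
\end{equation}
Since $P_0(x)=x$, each $P_m$ fixes all idempotents. Along a segment $X_t=(1-t)X_0+tX_1$ in $\Mat_N(\cR)$, the trace property gives
\begin{equation}\label{eq:der}
\frac{d}{dt}T(P_m(X_t))=b_m\,T\big((X_t-X_t^2)^m(X_1-X_0)\big).
\end{equation}

Let $\cU_N\subset\Mat_N(B^p_rG)$ be the open set on which $\|x-x^2\|<1/4$. For $x\in\cU_N$ with entries in $\IC G$, choose a lift $X\in\Mat_N(\cR_0)$ and put
\[\Phi_T(x)=\lim_{m\to\infty}T(P_m(X)).\]
The limit exists by \eqref{eq:diff} and Proposition~\ref{prop:key}, applied to $Y=X-X^2$ and $Z=X-\frac12$ with some $\varrho<1/4$.

Suppose that $X_0,X_1\in\Mat_N(\cR_0)$ and that the segment $\pi(X_t)$ lies in $\cU_N$. Proposition~\ref{prop:key} applies to $Y=X_t-X_t^2$ and $Z=X_1-X_0$, with $\Sigma$, $K$ and $\varrho<1/4$ independent of $t$. So \eqref{eq:der} tends to zero uniformly in $t$, and the limits for $X_0$ and $X_1$ agree. In particular $\Phi_T(x)$ does not depend on the lift.

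Since $\cU_N$ is open and $\Mat_N(\IC G)$ is dense, each component of $\cU_N$ meets $\Mat_N(\IC G)$, and any two points of this intersection are joined by a polygonal path inside it. Thus $\Phi_T$ defines a function on the components of $\cU_N$, and hence on homotopy classes of idempotents. It is additive under block sums and vanishes at $0$. It therefore induces a homomorphism on $K_0(B^p_rG)$.

Finally let $X_0\in\Mat_N(\cR)$ be an idempotent. Choose $X_1\in\Mat_N(\cR_0)$ so close to it that $\pi(X_t)\in\cU_N$ for all $t$, and that $\|X_t-X_t^2\|\le1/8$ in a Banach algebra norm on $\Mat_N(\cR)$. By continuity of $T$, the expression \eqref{eq:der} again tends to zero uniformly. Hence $\Phi_T[\pi(X_0)]=\lim T(P_m(X_1))=T(X_0)$.
\end{proof}

\section{Polynomial contractibility and admissible exponents}

We use polynomial contractibility only through the following lemma, which is established in the proof of \cite[Theorem~4.3]{engel}.

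\begin{lem}[Engel]\label{lem:fill}
Let $G$ be of type $F_{n+1}$ and polynomially contractible up to order $n$. Let $C_\bullet$ be the integral cellular chain complex of the universal cover of a model of $BG$ with finite $(n+1)$-skeleton.

Then there is an equivariant, augmentation-preserving chain map $\Delta\colon\IZ[G^{\bullet+1}]\to C_\bullet$ such that, in degrees at most $n$, the norm $\|\Delta(\bar g)\|_1$ is bounded by a polynomial in $\diam\bar g$.
\end{lem}

To recall the construction, one sends group elements to an orbit of vertices and pairs to shortest paths. Inductively, $\Delta(e,g_1,\ldots,g_i)$ is a minimal filling of the image of the boundary, and one extends equivariantly. The bound is a composition of filling functions. The choice of model does not matter, since equivariant maps between finitely generated free $\IZ G$-modules are $\ell^1$-bounded.

\begin{cor}\label{cor:growth}
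Under these hypotheses, every class in $H^i(G;\IC)$ with $i\le n$ has polynomial, and hence subexponential, growth.
\end{cor}

\begin{proof}
An invariant cocycle on $C_i$ is bounded, as there are finitely many orbits of $i$-cells. Compose it with $\Delta$, which is a homotopy equivalence of free resolutions.
\end{proof}

\subsection{Young's inequality and Property (RD)}

\begin{lem}\label{lem:young}
\begin{enumerate}
\item If $p_\ast\le1+1/k$, then $p$ is $k$-admissible for every $G$.
\item If $G$ has Property (RD), then every $p$ is $k$-admissible for every $k$.
\item If $p$ is $k$-admissible for $G$, then it is $k$-admissible for $G\times\IZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $t=0$ of \eqref{eq:adm} is trivial, so let $1\le t\le k$.

(1) Write $\prod_\nu f_\nu(h_\nu)=\prod_i\prod_{\nu\ne i}f_\nu(h_\nu)^{1/t}$ and apply H\"older's inequality, with $t+1$ equal exponents, on the set $\{h_0\cdots h_t=e\}$. Any $t$ of the $h_\nu$ are free coordinates on this set. We obtain the bound $\prod_\nu\|f_\nu\|_{1+1/t}\le\prod_\nu\|f_\nu\|_{p_\ast}$.

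(2) Property (RD) says that convolution on $\ell^2G$ by a function $f$ supported in the ball of radius $R$ has norm at most a polynomial in $R$ times $\|f\|_2$. Apply this $t$ times and use $\|f\|_2\le\|f\|_{p_\ast}$.

(3) Split each function into its $O(R)$ restrictions to the cosets $G\times\{n\}$.
\end{proof}

\subsection{Groups with a finite classifying space}

In this subsection $G$ is polynomially contractible and has a finite classifying space of dimension $D\ge1$. We improve on Young's inequality by means of a Helly-type property, proved by the usual argument for Sperner's lemma. Deriving convolution estimates from equivariant centres is familiar from Sapir's centroid property \cite{sapir}.

Take $\Delta$ from Lemma~\ref{lem:fill} for this classifying space and $n=D$. Compose it with an equivariant, augmentation-preserving chain map $C_\bullet\to\IZ[G^{\bullet+1}]$. This gives a chain endomorphism $\Psi$ of $\IZ[G^{\bullet+1}]$ which vanishes in degrees greater than $D$.

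For a tuple $\bar g$ with at most $D+1$ entries, let $\operatorname{hull}(\bar g)\subset G$ be the set of all entries of the tuples occurring in $\Psi(\bar g')$, where $\bar g'$ runs through the non-empty subtuples of $\bar g$. This assignment is equivariant. Since the chains have integer coefficients, $|\operatorname{hull}(\bar g)|$ is bounded by a polynomial in $\diam\bar g$.

\begin{lem}\label{lem:helly}
For all $g_0,\ldots,g_{D+1}\in G$, the $D+2$ sets $\operatorname{hull}(g_0,\ldots,\widehat{g_i},\ldots,g_{D+1})$ have a common element.
\end{lem}

\begin{proof}
Otherwise choose for each $w\in G$ an index $\kappa(w)\in\{0,\ldots,D+1\}$ such that $w$ does not lie in the corresponding set. Send each face $J$ of the standard $(D+1)$-simplex to $\kappa_\ast\Psi((g_i)_{i\in J})$, regarded as an oriented chain. This defines an augmentation-preserving endomorphism of the oriented chain complex of the simplex. By the choice of $\kappa$, the image of $J$ only involves vertices of $J$, so it is a multiple of $J$. Taking boundaries shows by induction on the dimension that the multiple is $1$. But the top face is sent to zero.
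\end{proof}

\begin{lem}\label{lem:count}
There is a polynomial $P$ such that all subsets $A,S,B$ of the ball of radius $R\ge1$ satisfy
\[|\{(x,g)\in A\times S\colon xg\in B\}|\le P(R)\,|A|^{1/2}\,|S|^{1-1/(2D)}\,|B|^{1/2}.\]
\end{lem}

\begin{proof}
We write $\sH$ for Shannon entropy and $\sI$ for mutual information. Let $E$ be the set on the left, assumed non-empty. Choose $(x,g)\in E$ uniformly and put $y=xg$. Given $g$, let $\bar x=(x_1,\ldots,x_D)$ consist of conditionally independent copies of $x$, and put $y_i=x_ig$.

Lemma~\ref{lem:helly}, applied to $(e,g,x_1^{-1},\ldots,x_D^{-1})$, provides an element $w$, which we choose as a function of $(g,\bar x)$. Let $\exp(\ell)$ be a polynomial bound in $R$ for the sizes of the hulls involved. Omitting $g$, $e$ and $x_i^{-1}$ in turn, and using equivariance in the second case, we get
\[\sH(w\mid\bar x)\le\ell,\qquad\sH(g^{-1}w\mid\bar y)\le\ell,\qquad\sH(w\mid g,x_{\ne i})\le\ell.\]
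The chain rule and conditional independence give
\[\sH(w\mid g)=\sum_{i=1}^D\sI(w;x_i\mid g,x_{<i})\le\sum_{i=1}^D\sI(w;x_i\mid g,x_{\ne i})\le D\ell\]
and $\sI(\bar x;g)\le D\,\sI(x;g)$. Therefore
\[\sH(w)=\sI(w;g)+\sH(w\mid g)\le\sI(\bar x;g)+\sH(w\mid\bar x)+D\ell\le D\,\sI(x;g)+(D+1)\ell.\]
In the same way $\sH(g^{-1}w)\le D\,\sI(y;g)+(D+1)\ell$. Since $w$ and $g^{-1}w$ determine $g$,
\[\sH(g)\le D\big(\sI(x;g)+\sI(y;g)\big)+2(D+1)\ell.\]
Now $\sI(x;g)=\sH(x)+\sH(g)-\log|E|$, and likewise for $y$. Rearranging gives
\[\log|E|\le\big(1-\tfrac1{2D}\big)\sH(g)+\tfrac12\sH(x)+\tfrac12\sH(y)+2\ell,\]
and each entropy is at most the logarithm of the size of the corresponding set.
\end{proof}

\begin{prop}\label{prop:finite}
If $k\ge1$ and $p$ satisfies \eqref{eq:finite}, then $p$ is $k$-admissible for $G$.
\end{prop}

\begin{proof}
In this proof $\lesssim$ hides a polynomial in $R$. A function $f\ge0$ supported in the ball $U$ of radius $R$ is dominated by a sum of $O(R)$ multiples of indicator functions of subsets of $U$, each of $\ell^s$-norm at most $2\|f\|_s$ for all $s\ge1$. To see this, use dyadic level sets down to the level $\|f\|_\infty/|U|$, and dominate the rest by that constant. So multilinear estimates up to $\lesssim$ may be checked on indicator functions.

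Put $u=2D/(2D-1)$. By Lemma~\ref{lem:count} and duality, $\|\xi\ast f\|_2\lesssim\|\xi\|_2\|f\|_u$ for non-negative functions supported in a ball of radius $O(R)$. For $1\le t\le k$ this gives
\[(f_0\ast\cdots\ast f_t)(e)\lesssim\|f_0\|_2\,\|f_1\|_u\cdots\|f_{t-1}\|_u\,\|f_t\|_2.\]
The left side is invariant under cyclic permutations. For indicator functions, the geometric mean of the $t+1$ resulting bounds is $\prod_\nu\|f_\nu\|_{s_t}$, where
\[\frac1{s_t}=\frac{1+(t-1)/u}{t+1}.\]
This bound then holds, up to $\lesssim$, for all $f_\nu\ge0$. Since $1/u\ge1/2$ we have $s_t\ge s_k$, and $s_k$ is the right side of \eqref{eq:finite}.
\end{proof}

\section{Lifting the Mishchenko bundle}\label{sec:chern}

We return to the algebra $\cR$ and the trace $T$. Every finite complex is homotopy equivalent to a compact smooth manifold with boundary, so we let $M$ be such a manifold. A bundle of finitely generated projective $\cR$-modules with a connection of curvature $\Omega$ has the Chern--Weil class $[T(\exp(i\Omega/2\pi))]$. This defines a natural additive map
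\[\ch_T\colon K^0(M;\cR)\to H^{\mathrm{ev}}(M;\IC),\]
see Karoubi \cite{karoubi}. We need the following standard index formula.

\begin{lem}\label{lem:index}
For $z\in K_0(M)$ and $\xi\in K^0(M;\cR)$ we have $T_\ast\langle z,\xi\rangle=\langle\ch_T\xi,\ch z\rangle$.
\end{lem}

\begin{proof}
The Chern character identifies $K_0(M)\otimes\IC$ with $H_{\mathrm{ev}}(M;\IC)$. So the left side defines a second natural additive map $K^0(M;\cR)\to H^{\mathrm{ev}}(M;\IC)$. Both maps send the tensor product of a complex vector bundle $V$ with a projective module $P$ to $T_\ast[P]\ch(V)$. They therefore agree on a point and, by Bott periodicity, on even spheres. They also agree on odd spheres, which have no reduced even cohomology.

Their difference is thus given by cohomology classes of the connected H-space $BGL_\infty(\cR)$ which vanish on the Hurewicz image. By additivity these classes are primitive, so they vanish on products of homology classes of positive degree. By the Milnor--Moore theorem \cite[Appendix]{milnor_moore}, the Hurewicz image generates the rational homology algebra of a connected homotopy associative H-space. Hence the difference is zero.
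\end{proof}

\begin{prop}\label{prop:lift}
For every $f\colon M\to BG$ there is a bundle $\widehat\cL$ of free $\cR$-modules of rank one over $M$ with $\pi_\ast\widehat\cL\cong\cL_p$ and
\[\ch_T\widehat\cL=\pm2\Big(\frac{i}{2\pi}\Big)^{j}f^\ast\big([\alpha]^r\cup[\theta]\cup[c]\big).\]
The sign depends only on $r$ and $k$.
\end{prop}

\begin{proof}
Let $\widetilde M\to M$ be the $G$-covering given by $f$. Choose $\chi\in C_c^\infty(\widetilde M)$ such that the functions $\chi_g(x)=\chi(g^{-1}x)$ add up to $1$. The map $v=\sum_g\chi_g\,g\colon\widetilde M\to\Lambda^1$ is equivariant and satisfies $\partial v=1$. For an alternating $n$-cocycle $b$, the form
\[\omega_b=\sum_{g_1,\ldots,g_n}b(g_0,g_1,\ldots,g_n)\,d\chi_{g_1}\cdots d\chi_{g_n}\]
does not depend on $g_0$, by the cocycle identity and $\sum_gd\chi_g=0$. Averaging over $g_0$ with the weights $\chi_{g_0}$ gives the usual \v Cech--de Rham formula \cite[\S9]{bott_tu}. So $\omega_b$ descends to $M$ and represents $f^\ast[b]$, up to a sign depending on $n$. For the cocycle $(g_0,g_1)\mapsto\theta(g_1)-\theta(g_0)$ we get $\omega_\theta=\sum_g\theta(g)\,d\chi_g$.

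Choose local sections $s_\nu$ of the covering over the members of an open cover of $M$. On overlaps we have $s_\nu=g_{\nu\eta}s_\eta$ with locally constant $g_{\nu\eta}\in G$. These are transition functions of $\cL_p$. Put $v_\nu=v\circ s_\nu$, so that $v_\nu=g_{\nu\eta}v_\eta$, and
\[\beta_{\nu\eta}=(e-g_{\nu\eta})\wedge v_\nu.\]
Then $\partial\beta_{\nu\eta}=g_{\nu\eta}-e$ and $\beta_{\nu\eta}+g_{\nu\eta}\beta_{\eta\zeta}=\beta_{\nu\zeta}$. So $u_{\nu\eta}=\exp(\beta_{\nu\eta})g_{\nu\eta}$ is a smooth cocycle with values in the units of $\cR$. It defines $\widehat\cL$, and $\pi(u_{\nu\eta})=g_{\nu\eta}$.

The one-forms $A_\nu=(v_\nu-e)\wedge dv_\nu$ take values in $\mathcal Z$. This space lies in $\cR_0$, since $\beta\in\mathcal Z$ is the linear coefficient of the $\cR_0$-valued polynomial $t\mapsto\exp(t\beta)$. As $\sS$ is commutative,
\[u_{\nu\eta}A_\eta u_{\nu\eta}^{-1}-du_{\nu\eta}\,u_{\nu\eta}^{-1}=(v_\nu-g_{\nu\eta})\wedge dv_\nu-(e-g_{\nu\eta})\wedge dv_\nu=A_\nu.\]
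So the $A_\nu$ define a connection. By commutativity again, its curvature is $dA_\nu$, which is the pullback under $s_\nu$ of
\[\Omega=\sum_{g,h}(g\wedge h)\,d\chi_g\,d\chi_h.\]
Even forms commute, so $T(\exp(i\Omega/2\pi))=(i/2\pi)^jQ(\Omega)$. Finally $a(\Omega)=\omega_\alpha$ and
\[q(\Omega)=\sum_{g_0,\ldots,g_{2k+1}}\big(\theta(g_0)+\theta(g_1)\big)\,c(g_0,\ldots,g_{2k+1})\,d\chi_{g_0}\cdots d\chi_{g_{2k+1}}=2\,\omega_\theta\,\omega_c.\]
In the last step the two summands agree after exchanging $g_0$ and $g_1$, and we use that $\omega_c$ does not depend on $g_0$.
\end{proof}

\section{The main diagram and the proofs of the main theorems}

\begin{proof}[Proof of Main Theorem II]
Call a cohomology class $\xi$ \emph{extendable} if $z\mapsto\langle\xi,\ch z\rangle$ is the composition of $\mu_p$ with a homomorphism $K_\ast(B^p_rG)\to\IC$. The extendable classes form a vector space. By Lemma~\ref{lem:young}(1) we may assume that $p$ is $k$-admissible. Admissibility persists when $k$ decreases, so we may also assume that $\deg\gamma\in\{2k,2k+1\}$.

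First let $\xi=[\alpha]^r\cup[\theta]\cup[c]$ with $\alpha$, $\theta$, $c$ as in Section~\ref{sec:ext}. The left square of \eqref{eq:main} commutes by Lemma~\ref{lem:index}, and the right square by Proposition~\ref{prop:phi}. By Proposition~\ref{prop:lift} the top row is $\mu_p\circ f_\ast$, and the bottom row is evaluation of a fixed non-zero multiple of $f^\ast\xi$. The map $\Phi_T$ does not depend on $(M,f)$, and every element of $RK_0(BG)$ comes from some $(M,f)$. So $\xi$ is extendable, with the zero map on $K_1$.

Next let $\iota$ generate $H^1(\IZ;\IZ)$. We claim that $\xi$ is extendable if $\xi\times\iota$ is extendable for $G\times\IZ$. The contractive homomorphism $B^p_rG\,\widehat\otimes\,\ell^1\IZ\to B^p_r(G\times\IZ)$ and the exterior product with the class of the generator of $\IZ$ in $K_1(\ell^1\IZ)$ give a map
\[S\colon K_\ast(B^p_rG)\to K_{\ast+1}(B^p_r(G\times\IZ)).\]
The Mishchenko bundle over $M\times S^1$ is the exterior product of those over $M$ and $S^1$. Hence $S(\mu_p(z))=\pm\mu_p(z\times[S^1])$. We also have $\langle\xi\times\iota,\ch(z\times[S^1])\rangle=\pm\langle\xi,\ch z\rangle$. The signs depend only on the degrees, and the claim follows. Note that $p$ is $k$-admissible for $G\times\IZ$ by Lemma~\ref{lem:young}(3), and that pulling back to $G\times\IZ$ preserves subexponential growth.

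Now consider $\alpha_1\cup\cdots\cup\alpha_r\cup\gamma$. Group the $\alpha_i$ of degree one into pairs, with at most one left over. By polarization, a product of subexponential classes of degree two is a linear combination of powers of such classes. So it suffices to treat a power of one class $[\alpha]$, multiplied by $\gamma$ and by at most one class of degree one. Each use of the claim adds a factor of degree one. After at most two uses there is exactly one such factor if $\deg\gamma=2k+1$, and there are exactly two if $\deg\gamma=2k$. In the second case we absorb one of them into $\gamma$. After antisymmetrizing the representatives we are in the case treated first.
\end{proof}

\begin{proof}[Proof of Main Theorem I and of the Corollary]
If $z\in RK_\ast(BG)$ has infinite order, then $\langle\xi,\ch z\rangle\ne0$ for some homogeneous class $\xi$. If $\xi$ is extendable, then $\mu_p(z)$ has infinite order. So it suffices to show that all homogeneous classes are extendable.

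In Main Theorem I, every non-zero homogeneous class has degree at most $d\le2k+1$ and has subexponential growth by Corollary~\ref{cor:growth}. The exponent $p$ is $k$-admissible by Lemma~\ref{lem:young}(1) in the first part and by Proposition~\ref{prop:finite} in the second. So Main Theorem II applies with $r=0$.

In the first part of the Corollary, every class is a sum of products as in Main Theorem II with $k=\lfloor n/2\rfloor$, again by Corollary~\ref{cor:growth}. In the second part, all classes have subexponential growth, and Lemma~\ref{lem:young}(2) applies.
\end{proof}

\begin{rem}\label{rem:open}
Let $z\in RK_0(BG)$ with $\mu_2(z)=0$. Then $\mu_p(z)=0$ for all $p$ near $2$.

Indeed, write $\mu_1(z)=[x_0]-[x_1]$ with idempotent matrices over $B^1_rG=\ell^1G$. After stabilization, $x_0$ and $x_1$ are homotopic through idempotents over $C^\ast_rG$. Approximate this homotopy by a polygonal path $x_t$ of matrices over $\ell^1G$ such that $x_t-x_t^2$ has norm less than $1/4$ on $\ell^2$. By the Riesz--Thorin theorem the same bound holds on $\ell^p$, for all $t$, once $p$ is close to $2$. The limits of $P_m(x_t)$ then form a path of idempotents over $B^p_rG$ from $x_0$ to $x_1$.

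The example of \cite{openai} therefore shows that the growth hypothesis in Main Theorem~II cannot be omitted for a whole interval of exponents around $2$.
\qed
\end{rem}

\begin{thebibliography}{99}

\bibitem{abes} P.~Antonini, A.~Buss, A.~Engel and T.~Siebenand, \emph{Strong Novikov conjecture for low degree cohomology and exotic group $C^\ast$-algebras}, arXiv:1905.07730v3.

\bibitem{bott_tu} R.~Bott and L.~W.~Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{cgm} A.~Connes, M.~Gromov and H.~Moscovici, \emph{Group cohomology with Lipschitz control and higher signatures}, Geom.\ Funct.\ Anal.\ \textbf{3} (1993), 1--78.

\bibitem{connes_moscovici} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{cuntz_quillen} J.~Cuntz and D.~Quillen, \emph{Cyclic homology and nonsingularity}, J.\ Amer.\ Math.\ Soc.\ \textbf{8} (1995), 373--442.

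\bibitem{engel} A.~Engel, \emph{Banach strong Novikov conjecture for polynomially contractible groups}, Adv.\ Math.\ \textbf{330} (2018), arXiv:1702.02269.

\bibitem{engel_loeh} A.~Engel and C.~L\"oh, \emph{Polynomially weighted $\ell^p$-completions and group homology}, arXiv:1903.11486.

\bibitem{hanke_schick} B.~Hanke and T.~Schick, \emph{The strong Novikov conjecture for low degree cohomology}, Geom.\ Dedicata \textbf{135} (2008), 119--127.

\bibitem{ji_ramsey} R.~Ji and B.~Ramsey, \emph{The isocohomological property, higher Dehn functions, and relatively hyperbolic groups}, Adv.\ Math.\ \textbf{222} (2009), 255--280.

\bibitem{karoubi} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem{kuzmin} Yu.~V.~Kuz'min, \emph{Homology theory of free abelianized extensions}, Comm.\ Algebra \textbf{16} (1988).

\bibitem{liao_yu} B.~Liao and G.~Yu, \emph{$K$-theory of group Banach algebras and Banach property RD}, arXiv:1708.01982.

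\bibitem{mty} Q.~Ma, S.~Tiwari and G.~Yu, \emph{Decay rate and the Baum--Connes conjecture for high rank cocompact lattices}, arXiv:2612.24252.

\bibitem{mathai} V.~Mathai, \emph{The Novikov conjecture for low degree cohomology classes}, Geom.\ Dedicata \textbf{99} (2003), 1--15.

\bibitem{meyer} R.~Meyer, \emph{Analytic cyclic cohomology}, arXiv:math/9906205.

\bibitem{milnor_moore} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann.\ of Math.\ \textbf{81} (1965), 211--264.

\bibitem{openai} OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{puschnigg} M.~Puschnigg, \emph{Diffeotopy functors of ind-algebras and local cyclic cohomology}, Doc.\ Math.\ \textbf{8} (2003), 143--245.

\bibitem{riley} T.~R.~Riley, \emph{Higher connectedness of asymptotic cones}, Topology \textbf{42} (2003), 1289--1352.

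\bibitem{sapir} M.~Sapir, \emph{The rapid decay property and centroids in groups}, J.\ Topol.\ Anal.\ \textbf{7} (2015), 513--541.

\end{thebibliography}

\end{document}
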